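# On the measure of the Newton–Raphson basins of convergence in the spatial Copenhagen problem with oblate primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the large-scale structure of the Newton–Raphson basins of convergence in the Copenhagen problem with oblateness coefficient $A\in[0,1/2]$. The basin of the central point $L_1$ is asymptotically a horizontal slab of explicit thickness, and the complement of this slab asymptotically escapes along the $z$-axis. All remaining initial conditions, including the basins of the out-of-plane points, occupy a finite area. This holds on the $(y,z)$ plane for every $A$, and on the $(x,z)$ plane for all but finitely many $A$. It corrects the numerical conclusion that every basin has infinite area. For the scheme in three variables, the remaining initial conditions have finite volume whenever $A\le 1/20$, a range that covers all non-overlapping primaries.

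## 1. Introduction

The circular restricted three-body problem has five coplanar equilibrium points [1]. When the oblateness terms are added to its potential, further equilibria appear above and below the primaries [2]. They are produced by the truncation of the potential [3], but they are genuine solutions of the model equations and attract the iterates of a root-finding method.

Their Newton–Raphson basins were computed by Zotos [4] on the $(x,z)$ and $(y,z)$ planes of the Copenhagen problem, for $A=0.01$, $0.1$ and $0.5$. That study concluded that every basin has infinite area, whatever the oblateness, and that most initial conditions diverge. The scheme in three variables was left open. Related numerical work treats the $(x,y)$ plane [5], prolate primaries [6], and the one-variable scheme of the Sitnikov problem in the complex plane [7]. We know of no earlier proof concerning the size of the basins studied in [4].

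We prove a precise form of the divergence statement, show that the statement on infinite areas is false at all three values of $A$, and treat the three-dimensional scheme.

The mechanism is that one step sends a distant point very close to the $z$-axis. For equal primaries this axis is invariant, and $L_1$ is the only equilibrium on it. To reach another equilibrium, an orbit must be expelled from the axis, and we estimate how rarely this happens. Two general ideas are borrowed. One is that of a focal point, where a map takes the form $0/0$ ([8]; see [9] for real Newton maps). The other is the comparison of expansion rates along and across an invariant manifold, familiar from the study of riddled basins [10].

Section 2 describes the system and states the result. Section 3 analyses the axis, and Section 4 treats the basins. Section 5 examines the dependence on the parameters. Conclusions and open questions follow in Sections 6 and 7. No numerical experiment is used; all decimals come from substitution into displayed formulae.

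## 2. Description of the system and of the iterative scheme

The primaries have masses $m_1=1-\mu$ and $m_2=\mu$ and lie at $(-\mu,0,0)$ and $(1-\mu,0,0)$. If $r_i$ are the distances to them, the effective potential is

$$\Omega=U+\frac{n^2}{2}(x^2+y^2),\qquad U=\sum_{i=1}^2\frac{m_i}{r_i}\Big(1+\frac{A_i}{2r_i^2}-\frac{3A_iz^2}{2r_i^4}\Big),$$

with $n^2=1+\frac32(A_1+A_2)$. Unless stated otherwise, $\mu=1/2$ and $A_1=A_2=A\in[0,1/2]$, so that $\Omega$ is even in each coordinate. In terms of the equatorial and polar radii, $A=(R_e^2-R_p^2)/5$. Two identical bodies that do not overlap therefore have $A\le1/20$.

Let $V$ be the $(x,z)$ plane, the $(y,z)$ plane or $\mathbb R^3$. Write its points as $q=(w,z)$, where $w$ is $x$, $y$ or $(x,y)$. With derivatives taken in $V$, the Newton–Raphson map is

$$N(q)=(w',z')=q-(D^2\Omega)^{-1}\nabla\Omega .$$

It commutes with the coordinate reflections. On the planes it is the scheme of [4]. We split $V$ into three sets:

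- $\mathcal B$, the basin of $L_1=0$;
- $\mathcal E$, the escaping points, whose orbits are defined forever and satisfy $|z_j|\to\infty$;
- $\mathcal F=V\setminus(\mathcal B\cup\mathcal E)$.

The set $\mathcal F$ contains the basins of all other equilibria, all basin boundaries, and all orbits that neither converge nor escape.

Let $e$ be the unique solution in $(0,1/6]$ of

$$A(1-e)(330e-420e^2-18)=1-6e,\qquad\text{and put}\qquad c=\frac12\sqrt{\frac{e}{1-e}}. \tag{1}$$

For $A=0,\ 0.01,\ 0.1,\ 0.5$ this gives $c\approx0.224,\ 0.200,\ 0.147,\ 0.130$. Finally, let

$$\mathcal S=\{|z|<c/3\},\qquad \mathcal D=\mathcal F\cup(\mathcal B\,\triangle\,\mathcal S).$$

Outside $\mathcal D$, a point converges to $L_1$ if it lies in the slab $\mathcal S$, and escapes otherwise.

**Theorem.** *Let $0\le A\le1/2$.*

*(a) There is $H$ such that almost every point with $|z|>H$ escapes. Every escaping orbit satisfies $w_j\to0$ and $z_{j+1}/z_j\to3/2$.*

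*(b) As $R\to\infty$, the set $\mathcal D\cap\{|w|\le R\}$ has area $o(R)$ on the planes and volume $o(R^2)$ in space. In particular, $\mathcal B\cap\{|w|\le R\}$ has area $\sim4cR/3$ and volume $\sim2\pi cR^2/3$, respectively.*

*(c) There is a finite set $\mathcal A\subset(1/20,1/2)$, not containing $1/10$, with the following properties. On the $(y,z)$ plane for every $A$, and on the $(x,z)$ plane for $A\notin\mathcal A$, the set $\mathcal D$ has finite area, and its part in $|w|>R$ has area $O(1/R)$. In space, for $A\notin\mathcal A$, its part in $|w|\le R$ has volume $O(\log R)$.*

*(d) If $A\le1/20$, then $\mathcal F$ has finite volume in $\mathbb R^3$.*

Below, constants may depend on $A$ and $V$.

## 3. The scheme on the vertical axis

Put $s=1/(1+4z^2)$, so that $z\,d/dz=-2s(1-s)\,d/ds$. Define

$$h=1-12As+30As^2,\qquad b=1-24As+30As^2,\qquad G=3-60As+210As^2,$$
$$P=(1-s)G-h=2-3s-As(48-240s+210s^2),\qquad a=b-P .$$

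On the axis the Hessian is diagonal. With $f(z)=\Omega(0,0,z)$, differentiation gives

$$f'=-8s^{3/2}zh,\qquad f''=8s^{3/2}P,$$
$$\alpha:=\Omega_{xx}=n^2+8s^{3/2}a,\qquad \beta:=\Omega_{yy}=n^2-8s^{3/2}b .$$

Here $h\ge1-6A/5>0$ and $9h-G\ge6-48A/5>0$. The axis is invariant, and $N$ acts on it by the odd map (cf. [7])

$$g(z)=z\Big(1+\frac hP\Big)=\frac{zk}{k-1},\qquad k=(1-s)\ell,\qquad \ell=\frac Gh<9. \tag{2}$$

### 3.1 Orbits on the axis

**Lemma 1.** *There is $p>0$ such that $k$ increases from $0$ to $1$ on $[0,p]$, with $k'>0$ on $(0,p]$, and $k>1$ on $(p,\infty)$. On $[0,p]$ we have $\alpha>0>\beta$.*

*Proof.* We first show that $P>0$, that is $k>1$, for $s<2/3$. Since $P$ is affine in $A$ and equals $2-3s$ at $A=0$, it suffices to take $A=1/2$. Then $P=2-27s+120s^2-105s^3$. For $s\le1/4$ this is at least $2-27s+93.75s^2>0$. The only local minimum of the cubic lies below $1/4$, and $P(2/3)>0$. Hence $P>0$ on $[1/4,2/3]$ too.

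For $s\ge2/3$ we have $Gh\ge As(300s-96)$, and so

$$\frac{s\ell_s}{\ell}=\frac{As(240s-24)-720A^2s^3}{Gh}\le\frac43. \tag{3}$$

Thus $k_s=-\ell+(1-s)\ell_s\le-\ell/3<0$ there. As $k=0$ at $s=1$, the first assertion follows.

On $[0,p]$ we have $s\ge2/3$ and $P\le0$. If $s\ge4/5$, then $b\ge1$. If $s\le4/5$, then $P\le0$ gives $9.6As\le3s-2\le0.4$, so $b\ge1-4As\ge5/6$. In both cases $8s^{3/2}b>5/2\ge n^2$, so $\beta<0$. Finally $a\ge b>0$, so $\alpha>0$. ∎

Since $\ell\ge3$ for $s\ge1/5$, the unique point with $k=1/2$ has $1-s\le1/6$. Written out with $e=1-s$, the equation $k=1/2$ is (1). Hence this point is $c$, and $g(c)=-c$.

By (2), the map $|g|$ has positive derivative on $(0,p)$. Its orbits in $[0,c)$ decrease to $0$. Its orbits in $(c,p)$ increase until they leave this interval. On $(p,\infty)$ we have $g(z)\ge9z/8$. The origin is a nondegenerate critical point of $\Omega$, so $\mathcal B$ is open, and it contains the segment $|z|<c$ of the axis.

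### 3.2 Multipliers of the two-cycle

To first order in $x$, the first row of the Newton system at height $c$ reads

$$\alpha\,(x'-x)+\alpha'x\,(-2c)=-\alpha x,$$

and similarly for $y$. Hence $DN(0,c)$ is diagonal, with entries

$$\tau_x=\frac{2c\,\alpha'(c)}{\alpha(c)},\qquad \tau_y=\frac{2c\,\beta'(c)}{\beta(c)},\qquad g'(c)=-\lambda .$$

**Lemma 2.** *We have $0<|\tau_x|,|\tau_y|<\lambda$ and $\lambda>3$.*

*Proof.* Evaluate everything at $s=1-e$ and put $t=As$. Equation (1) becomes

$$I:=t(330e-420e^2-18)-1+6e=0 .$$

From (2), $e\ell=1/2$ and (3),

$$\lambda=1+4ck'(c)=1+4s-4e\,\frac{s\ell_s}{\ell}\ge5-\frac{28}{3}e>3 .$$

As $P=-h/2$, we have $a=b+h/2$. Therefore

$$a=\tfrac32+t(15-45e)>0,\qquad sa_s=3-3e+t(234-840e+630e^2)>0 .$$

Dropping $n^2$ from the denominator of $\tau_x$ gives $0<|\tau_x|<6e+4e\,sa_s/a$. So $|\tau_x|<\lambda$ follows from the identity

$$\Big(5-\frac{46}{3}e\Big)a-4e\,sa_s+3I=\Big(\frac92-17e+12e^2\Big)+t\,(21-401e+2790e^2-2520e^3),$$

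whose right side is positive for $e\le1/6$. Indeed, the last bracket is at least $21-401e+2370e^2$, which has negative discriminant.

For $\tau_y$, we use $8s^{3/2}>6$ and $n^2\le1+3.6t$ to obtain

$$0<|\tau_y|=\frac{4e(\frac32b+sb_s)}{b-n^2/(8s^{3/2})}<\frac{6e+t(180e-420e^2)}{\frac56+t(5.4-30e)} .$$

Three times the last denominator, minus the numerator, plus $I$, equals $1.5+t(60e-1.8)$. This is positive because $t\le1/2$. Hence $|\tau_y|<3$. ∎

### 3.3 Focal heights

Let $\Sigma$ be the set of positive zeros of $\alpha$, of $\beta$, or of $\alpha\beta$, according as $V$ is the $(x,z)$ plane, the $(y,z)$ plane or $\mathbb R^3$. It is a finite subset of $(p,\infty)$. For $z\ge0$, the Hessian at $(0,z)$ is singular exactly when $z\in\Sigma\cup\{p\}$.

We call $A$ **regular** for $V$ if two conditions hold.

1. The points of $\Sigma$ are simple zeros of the relevant functions $\alpha,\beta$.
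2. If $z\in\Sigma$, or if $z>p$ and $g'(z)=0$, then $g^j(z)\notin\Sigma$ for all $j\ge1$.

Regularity for $\mathbb R^3$ implies regularity for both planes.

## 4. The basins of convergence

### 4.1 Distant initial conditions

This subsection is valid for arbitrary $\mu,A_1,A_2$, in space and on the $(x,z)$ plane, as well as in the Copenhagen case on the $(y,z)$ plane.

Put $r=|q|$ and $U_z=-z\Psi$. The origin is the barycentre, so $U=r^{-1}+O(r^{-3})$ and $\Psi=r^{-3}+O(r^{-5})$. These expansions may be differentiated. The centrifugal term cancels in $D^2\Omega\cdot N(q)=(D^2U)q-\nabla U$, and this system reads

$$Mw'+vz'=O(r^{-2}),\qquad v\cdot w'+U_{zz}z'=-z\,q\cdot\nabla\Psi,$$

where $M=n^2\,\mathrm{Id}+O(r^{-3})$ and $v=-z\nabla_w\Psi=O(|z|r^{-4})$. Eliminating $w'$ gives, for large $r$,

$$z'=z\,\frac{3+O(r^{-2})}{3z^2/r^2-1+O(r^{-2})},\qquad |w'|\le C(r^{-2}+|z'|r^{-3}). \tag{4}$$

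The Hessian is singular exactly when the denominator vanishes.

Take $H$ large and let $W=\{|z|>H,\ |w|<|z|/2\}$. By (4), every nonsingular point with $|z|>H$ is mapped into $W$, and $|z'|\ge4|z|/3$. In $W$ the denominator exceeds $1$, so $W\subset\mathcal E$. Along orbits in $W$, formula (4) gives $w_j\to0$ and then $z_{j+1}/z_j\to3/2$. The singular set is the zero set of a nontrivial analytic function, so it is null. This proves (a), and shows that $\mathcal E$ is open.

For bounded $z$ and $\rho=|w|\to\infty$, formula (4) gives

$$w'=O(\rho^{-2}),\qquad z'=-3z+O(\rho^{-2}),\qquad \partial z'/\partial z=-3+O(\rho^{-2}). \tag{5}$$

### 4.2 Initial conditions near the axis

Let $\mathcal E^*$ be the open set of points having a neighbourhood almost all of whose points escape. Then $\mathcal E^*\setminus\mathcal E$ is null, and $\mathcal E^*$ contains $\mathcal E$ and $\{|z|>H\}$. We use two rules.

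**(E1)** *If $N(q)\in\mathcal E^*$, then $q\in\mathcal E^*$.* The function $\det DN$, multiplied by a power of $\det D^2\Omega$, is analytic on the connected set $V\setminus\{\text{primaries}\}$. It is nonzero at $(0,c)$ by Lemma 2. So $DN$ is invertible almost everywhere, and preimages of null sets are null.

**(E2)** *If $\det D^2\Omega(q)=0$ but the numerator of $z'-z$ in Cramer's rule is nonzero at $q$, then $q\in\mathcal E^*$.* Indeed, all nearby nonsingular points have $|z'|>H$.

Rule (E2) applies at $(0,p)$. Together with (E1) and Section 3.1, it gives

$$(0,z)\in\mathcal E^*\quad\text{if } z>c \text{ and the } |g|\text{-orbit of } z \text{ avoids }\Sigma. \tag{6}$$

By Lemma 2 we can choose constants with

$$\max(1,|\tau_x|,|\tau_y|)<\tau<\lambda_1<\lambda<\lambda_2<\tau^2 .$$

By symmetry, $x'/x$ and $y'/y$ are analytic near $(0,c)$. In a small neighbourhood of this point we therefore have

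$$|w'|\le\tau|w|,\qquad |z'-g(z)|\le C_0|w|^2,\qquad \lambda_1\le|g'|\le\lambda_2 .$$

Fix $K>0$ with $\lambda_2K+C_0\le\tau^2K$, and define the boxes

$$Q_\varepsilon(z)=\{(w,\zeta):|w|\le\varepsilon,\ |\zeta-z|\le K\varepsilon^2\}.$$

Let $\Gamma_\varepsilon\subset[0,\infty)$ consist of $c$, of the $z<c$ with $Q_\varepsilon(z)\not\subset\mathcal B$, and of the $z>c$ with $Q_\varepsilon(z)\not\subset\mathcal E^*$. These sets are closed and shrink as $\varepsilon$ decreases. For small $\varepsilon$ they lie in $[0,H+1]$. We write $|\Gamma_\varepsilon|$ for their length.

**Proposition 3.** *As $\varepsilon\to0$:*

1. *$|\Gamma_\varepsilon|\to0$ for every $A$;*
2. *$|\Gamma_\varepsilon|=O(\varepsilon)$ if $A$ is regular;*
3. *$|\Gamma_\varepsilon|=O(\varepsilon^\theta)$ for some $\theta>1$, if $V=\mathbb R^3$ and $A\le1/20$.*

*Proof of 1 and 2.* The map $g$ is rational and nonconstant, so by (6) the set $\bigcap_\varepsilon\Gamma_\varepsilon$ is countable. This proves 1.

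Now let $A$ be regular. Say that $z_0$ *has exponent* $\theta$ if $|\Gamma_\varepsilon\cap J|=O(\varepsilon^\theta)$ for some neighbourhood $J$ of $z_0$. Points of $[0,c)$ and the points in (6) have every exponent.

*Step 1: the points $z_*\in\Sigma$ have exponent $1$.* Put $\delta=z-z_*$. Since $f''(z_*)\neq0$, we can eliminate $z'-z$ from the Newton system. The symmetries give

$$\widetilde M\,(w'-w)=O(|w|),\qquad z'-z=-\frac{\Omega_z+\Omega_{zw}\cdot(w'-w)}{\Omega_{zz}}, \tag{7}$$

where $\widetilde M=\operatorname{diag}(\alpha(z),\beta(z))+O(|w|^2)$ and $\Omega_{zw}=O(|w|)$. On a plane, only one diagonal entry is present.

Suppose $|w|\le\kappa|\delta|$, with $\kappa$ and $\delta\ne0$ small. The zeros are simple, so $\|\widetilde M^{-1}\|=O(1/|\delta|)$. Hence $w'=O(\kappa)$ and $z'=g(z_*)+O(|\delta|)$.

By regularity and (6), the point $(0,g(z_*))$ lies in the open set $\mathcal E^*$. So for small $\kappa$ and $\delta$ this double cone lies in $\mathcal E^*$. Near $z_*$, the set $\Gamma_\varepsilon$ is therefore contained in $|\delta|\le C\varepsilon$.

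*Step 2: pulling back.* Suppose that the Hessian at $(0,z_0)$ is nonsingular. Nearby, $w'=O(|w|)$ and $z'=g(z)+O(|w|^2)$. Up to reflection, $N$ therefore maps $Q_\varepsilon(z)$ into $Q_{L\varepsilon}(|g(z)|)$, for a constant $L$ and all $z$ near $z_0$. The points $z$ and $|g(z)|$ lie on the same side of $c$, so

$$\Gamma_\varepsilon\cap J\subset|g|^{-1}(\Gamma_{L\varepsilon}). \tag{8}$$

If also $g'(z_0)\ne0$, then $z_0$ inherits any exponent of $|g(z_0)|$. By regularity and Lemma 1, an orbit that reaches $\Sigma$ meets no critical point of $g$ beforehand. Hence every $z_0\neq c$ has exponent $1$.

*Step 3: the two-cycle.* Suppose that every $z_0\ne c$ has an exponent $\theta$ with $\tau^\theta<\lambda_1$. By the choice of $K$, inclusion (8) holds with $L=\tau$ on a small interval $J$ around $c$, for $\varepsilon\le\varepsilon_0$.

Put $m(\varepsilon)=|\Gamma_\varepsilon\cap J|$. The closure of $|g|(J)\setminus J$ is compact and avoids $c$, so

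$$m(\varepsilon)\le\lambda_1^{-1}\big(m(\tau\varepsilon)+C(\tau\varepsilon)^\theta\big).$$

Equivalently,

$$\frac{m(\varepsilon)}{\varepsilon^\theta}\le\frac{\tau^\theta}{\lambda_1}\Big(\frac{m(\tau\varepsilon)}{(\tau\varepsilon)^\theta}+C\Big).$$

The quotient is bounded on $[\varepsilon_0,\tau\varepsilon_0]$, and $\tau^\theta/\lambda_1<1$. Iteration shows that it is bounded for all $\varepsilon\le\varepsilon_0$. Thus $c$ has exponent $\theta$, and compactness gives $|\Gamma_\varepsilon|=O(\varepsilon^\theta)$. Taking $\theta=1$ proves 2. ∎

### 4.3 A sharper estimate in space

To prove statement 3 we follow the orbits that are expelled at the focal height.

**Lemma 4.** *If $V=\mathbb R^3$ and $A\le1/20$, then $\{x=0,\ |z|\ge6/5\}\subset\mathcal E^*$.*

*Proof.* On the plane $x=0$ put

$$u=y^2+z^2+\tfrac14,\qquad \nu=u^{-3/2},\qquad \omega=\frac Au,\qquad Y=\frac{y^2}{u},\qquad Z=\frac{z^2}{u},$$
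$$X=n^2-\nu(1+1.5\omega-7.5\omega Z),\qquad \psi=1+4.5\omega-7.5\omega Z,\qquad \chi=3+22.5\omega-52.5\omega Z .$$

Then $\Omega_y=yX$, $\Omega_z=-z\nu\psi$, and

$$\Omega_{yy}=X+\nu Y(\chi-15\omega),\qquad \Omega_{yz}=\frac{\nu\chi yz}{u},\qquad \Omega_{zz}=\nu\big(Z(\chi+15\omega)-\psi\big).$$

Define

$$d_1=X(\psi+Y\chi)+\nu Y(\chi-15\omega)\psi,$$
$$d_2=X\big((Y+2Z)\chi+30\omega Z-\psi\big)-\nu Y\big((\chi-15\omega)\psi+450\omega^2Z\big).$$

The $(y,z)$ block of the Hessian has determinant $\nu(d_2-d_1)/2$, and the Cramer numerator of $z'-z$ is $z\nu d_1$. Hence

$$z'=z\,\frac{d_2+d_1}{d_2-d_1}.$$

For $|z|\ge6/5$ we have $u\ge1.69$, $\nu<0.456$, $\omega<0.03$ and $0.85<Y+Z<1$. It follows that

$$X>0.52,\qquad 0.91<\psi<1.14,\qquad \chi>2.1,\qquad 0<\chi-15\omega<3.23,$$
$$\nu Y\le u^{-3/2}(1-1.69/u)<0.09,$$
$$(Y+2Z)\chi+30\omega Z\ge2.55+Z(2.1-22.5\omega)\ge2.55 .$$

Therefore $d_1>0.47$ and

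$$d_2>0.52\cdot1.41-0.09\,(3.23\cdot1.14+0.41)>0.36 .$$

Both $d_1$ and $d_2$ are bounded above. So each step multiplies $|z|$ by at least a fixed factor greater than $1$.

The remaining block of the Hessian is $\Omega_{xx}\ge1-\nu\big(1+1.5\omega+105\omega/(8u)\big)>0$. After finitely many steps, the orbit thus reaches either $|z|>H$ or a singular point at which (E2) applies. Rule (E1) completes the proof. ∎

*Proof of Proposition 3, statement 3.* The Appendix shows that for $A\le1/20$ the value $A$ is regular, $\alpha>0$ everywhere, $\Sigma$ consists of the single zero $z_\beta$ of $\beta$, and $g(z_\beta)>6/5$.

By Lemma 4, the line $\Lambda=\{x=0,\ z=g(z_\beta)\}$ lies in $\mathcal E^*$. So does a tube of fixed radius around it. For bounded $y$ this follows from compactness. For large $|y|$ it follows from (5), because the image is close to $(0,0,-3g(z_\beta))\in\mathcal E^*$.

Now take $w$ and $\delta=z-z_\beta$ small, with $|\delta|>K'|w|^2$ and $K'$ large. In (7), $\widetilde M_{xx}$ is bounded away from $0$, $\widetilde M_{xy}=O(|w|^2)$, and $|\widetilde M_{yy}|$ is comparable to $|\delta|$. Hence

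$$x'=O(|w|),\qquad y'=O(|w|/|\delta|),\qquad z'=g(z_\beta)+O(|\delta|+1/K').$$

The image therefore lies in the tube. Near $z_\beta$, the set $\Gamma_\varepsilon$ is thus contained in $|\delta|\le C\varepsilon^2$, so $z_\beta$ has exponent $2$.

By Step 2, every $z_0\neq c$ has exponent $2$. Step 3 now applies with any $\theta\in(1,2]$ satisfying $\tau^\theta<\lambda_1$. ∎

### 4.4 Proof of the Theorem

We ignore the null set $\mathcal E^*\setminus\mathcal E$. By (a), only the region $|z|\le H$ matters, and its part with bounded $w$ has finite measure.

Fix $w$ with $\rho=|w|$ large. By (5), we have $|w'|\le\varepsilon:=C\rho^{-2}$ and $|\partial z'/\partial z|\ge2$. The heights $z$ for which $|z'|\in\Gamma_\varepsilon$ therefore have total length at most $|\Gamma_\varepsilon|$.

At every other height, the point lies in $\mathcal B$ if $|z'|<c$, and in $\mathcal E^*$ if $|z'|>c$. Again by (5), the conditions $|z'|<c$ and $|z|<c/3$ differ on a set of length $O(\rho^{-2})$. The vertical sections over $w$ thus satisfy

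$$|\mathcal F_w|\le|\Gamma_{C\rho^{-2}}|,\qquad |\mathcal D_w|\le|\Gamma_{C\rho^{-2}}|+O(\rho^{-2}).$$

We integrate over $w$, with $d\rho$ on the planes and $2\pi\rho\,d\rho$ in space, and apply Proposition 3.

- Statement 1 gives (b).
- Statement 2 gives the estimates in (c) for every regular $A$.
- Statement 3 gives (d), since $\int^\infty\rho^{1-2\theta}\,d\rho<\infty$.

Let $\mathcal A$ be the set of values that are not regular for $\mathbb R^3$. It is finite by Lemma 5 below. The Appendix shows that it avoids $[0,1/20]\cup\{1/10,1/2\}$, and that every $A$ is regular for the $(y,z)$ plane. ∎

## 5. Dependence on the parameters

### 5.1 The exceptional values of the oblateness

**Lemma 5.** *Only finitely many $A\in[0,1/2]$ are not regular for $\mathbb R^3$.*

*Proof.* We have $g'=f'f'''/(f'')^2$. So the critical points of $g$ in $(p,\infty)$ are the zeros of

$$T=\tfrac32P+sP_s=3-\tfrac{15}{2}s-As(120-840s+945s^2).$$

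Put $\sigma=\sqrt s$. Each of $\alpha,\beta,T$ has the form $F_0(\sigma)+AF_1(\sigma)$, with polynomials $F_0,F_1$ that have no common zero in $(0,1]$. Indeed, for $\alpha$ the polynomial $F_0$ is positive. For $\beta$ and $T$ it vanishes only at $s=1/4$ and $s=2/5$, respectively, where $F_1\ne0$.

Each zero set thus lies on a curve $A=A(\sigma)$, with $A(\sigma)$ rational and nonconstant. Multiple zeros occur only at its finitely many critical values. This handles condition 1.

The set $\Sigma$ is bounded uniformly in $A$. Moreover, $p\ge32^{-1/2}$ because $k\le9(1-s)$, and $g(z)\ge9z/8$ for $z>p$. Hence only finitely many $j$ can occur in a violation of condition 2, uniformly in $A$. Fix such a $j$.

In the variable $s$, the map $g$ is

$$s\mapsto\frac{s}{s+(1-s)(1+h/P)^2}.$$

Denote its iterates by $s_j$. The relation $g^j(z)\in\Sigma$ forces

$$\Pi=\big(n^4-64s_j^3\,a(s_j)^2\big)\big(n^4-64s_j^3\,b(s_j)^2\big)=0 .$$

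On each of the three curves, $\Pi$ is a rational function of $\sigma$. It suffices to show that it is not identically zero. For this we let $\sigma\to0$, allowing $A(\sigma)$ to leave $[0,1/2]$.

On the curves $\alpha=0$ and $\beta=0$ we have $A\to-1/3$, $n^2\sim8\sigma^3$ and $s_j\sim(4/9)^j\sigma^2$. Each factor of $\Pi$ is then asymptotic to $64\sigma^6\big(1-(4/9)^{3j}\big)\ne0$.

On the curve $T=0$ we have $As\to1/40$. If $s_i\to0$ and $As_i\to t_i\in(0,1/40]$, then

$$1+\frac hP\to1+\frac{1-12t_i}{2-48t_i}\ge\frac32 .$$

The same hypotheses therefore hold for $s_{i+1}$. Thus $a(s_j)$ and $b(s_j)$ stay bounded, while $s_j\to0$ and $n^4\to\infty$. So $\Pi\to\infty$. ∎

### 5.2 Unequal masses

The symmetry of the Copenhagen case cannot simply be dropped.

**Proposition 6.** *Fix $A_1>0$ and $A_2\ge0$. For all small $\mu>0$, the two equilibria near $(0,0,\pm\sqrt{3A_1})$ have basins of infinite area on the $(x,z)$ plane and of infinite volume in space.*

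*Proof.* For $\mu=0$, the point $(0,0,z_0)$ with $z_0=\sqrt{3A_1}$ is critical, with Hessian

$$\operatorname{diag}\big(n^2+z_0^{-3},\ n^2+z_0^{-3},\ -2z_0^{-3}\big).$$

It is nondegenerate, so it persists for small $\mu$. The local convergence theorem for Newton's method shows that its basin contains a fixed ball around $(0,0,z_0)$. By (5), the basin then contains $\{|w|>R,\ |z+z_0/3|<\eta\}$ for some $R,\eta>0$. Reflection in $z$ gives the second point. ∎

## 6. Concluding remarks

For the Copenhagen problem we have established the following.

1. For $A=0.01$, $0.1$ and $0.5$, and for all but finitely many $A\in[0,1/2]$, only the basin of $L_1$ has infinite area on the two vertical planes. The first conclusion of [4] must be corrected accordingly.
2. Far from the axis, convergence and divergence are separated asymptotically by $|z|=c/3$, with $c$ given by (1). Divergent orbits approach the $z$-axis and grow with limiting ratio $3/2$.
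3. For every pair of identical non-overlapping primaries, the basins of all equilibria other than $L_1$ have finite total volume under the three-dimensional scheme.

## 7. Future work

Three questions are not settled here. The first is whether the area on the $(x,z)$ plane remains finite for $A\in\mathcal A$, where we have only the bound (b). The second is whether $\mathcal F$ has finite volume for $A>1/20$. The third is whether the out-of-plane basins are unbounded, which finite area does not exclude.

## Appendix. Explicit regular values

Here $\alpha$, $\beta$ and $T$ are written as functions of $s$.

**The zero of $\beta$.** We have $s\beta_s=-8s^{3/2}(\frac32b+sb_s)$, with $sb_s=As(60s-24)$. At a zero of $\beta$ we have $b=n^2/(8s^{3/2})>0$, and the bracket is positive. For $s\ge2/5$ this is clear. For $s<2/5$ it follows from $b>2/5$ and $sb_s\ge b-1$. So $\beta$ has exactly one positive zero $z_\beta$, and it is simple.

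**The $(y,z)$ plane.** It suffices to show that $g(z)>z_\beta$ for all $z>p$. Since $k^2\ge4(k-1)$,

$$g\ge\frac{4z}{k}=\frac{2}{\ell\sqrt{s(1-s)}}\ge\max\Big(\frac4\ell,\ \frac{4\sqrt2}{(2-s)\ell}\Big). \tag{9}$$

In each row below, the second column and (9) give $g\ge\zeta$. The last column gives $\beta>0$ at height $\zeta$, and hence $z_\beta<\zeta$. That column is evaluated at the smallest $A$ of the row, which suffices because $\beta$ increases with $A$ when $s\le4/5$.

| $A$ | Bound | $\zeta$ | Check at $z=\zeta$ |
|---|---|---|---|
| $[0,1/20]$ | $(2-s)\ell\le6.4$ | $7/8$ | $8s^{3/2}b<1=n^2$ |
| $[1/20,1/10]$ | $(2-s)\ell\le7.5$ | $3/4$ | $8s^{3/2}b<1.06<n^2$ |
| $[1/10,1/6]$ | $\ell\le7$ | $4/7$ | $8s^{3/2}b<1.20<n^2$ |
| $[1/6,1/2]$ | $\ell\le9$ | $4/9$ | $8s^{3/2}b<1.09<n^2$ |

After multiplication by $h$, the first two bounds are affine in $A$, and they hold at $A=0$. At $A=1/20$ and $A=1/10$ they become, respectively,

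$$0.4+s(5.16-14.4s+10.5s^2)\ge0,\qquad 1.5+6s-25.5s^2+21s^3\ge0 .$$

The quadratic has negative discriminant. The cubic has minimum $7/18$ on $[0,1]$. The third bound follows from $7h-G=4-24As$, and the fourth is in (2).

**The range $A\le1/20$.** We show that $\alpha>0$. Since $\alpha$ is affine in $A$, the endpoints suffice. At $A=0$ its minimum is at $s=1/5$ and exceeds $0.7$.

At $A=1/20$, the function $-a=1-4.2s+10.5s^2-10.5s^3$ is decreasing. Its values at $s=0,\ 0.25,\ 0.4,\ 0.5,\ 0.6$ are at most $1,\ 0.45,\ 0.33,\ 0.22,\ 0$. On each interval between these points, $-8s^{3/2}a\le1<n^2$, and beyond $0.6$ we have $a>0$.

So $\Sigma=\{z_\beta\}$ in space, and $A$ is regular. Moreover $\beta(1/3)<0$ at both endpoints of the range, so $s<1/3$ at $z_\beta$. There

$$\ell=3+\frac{As(120s-24)}{h}<\frac{10}{3},$$

and (9) gives $g(z_\beta)>6/5$.

**The values $A=1/10$ and $A=1/2$.** We have

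$$\alpha_s=12s^{1/2}\big(-1+(5+40A)s-490As^2+630As^3\big).$$

For these two values the cubic has a negative local maximum (about $-0.52$ and $-0.31$), so it has only one real root. Hence, if $\alpha$ takes a negative value, it has exactly two zeros, both simple.

For $A=1/10$ we find $\alpha(4/13)>0>\alpha(1/2)$. Thus $\Sigma\subset(0,3/4)$, while $g\ge3/4$ on $(p,\infty)$. So this value is regular.

For $A=1/2$ the relevant signs are

$$\alpha(1/4)>0,\quad \alpha(0.29)<0,\quad \alpha(5/6)<0,\qquad \beta(0.75)>0>\beta(0.76),$$
$$T(0)>0>T(0.1),\qquad T(1/4)>0,\qquad T(0.69)>0>T(0.7).$$

So $\Sigma=\{z_1,z_\beta,z_2\}$ with $z_1,z_\beta<0.29$ and $0.78<z_2<\sqrt3/2$. On $(p,\sqrt3/2]$ the map $g$ has a single critical point $z_m$, a minimum, with $0.69<s<0.7$. Larger critical points cannot reach $\Sigma$.

At $s=5/6,\ 0.76,\ 0.75,\ 0.7$, the values of $g$ are approximately $0.917,\ 0.586,\ 0.576,\ 0.558$. On $0.69\le s\le0.7$ we have $z>0.327$, $h>4$ and $P<6.01$, so $g(z_m)>0.54$. Consequently

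$$g(z_1)>0.91,\qquad g(z_\beta),\,g(z_m)\in(0.54,0.6).$$

Finally, $g(0.54)>0.70$, $g(0.6)<0.77$ and $g(0.7)>0.88$. The orbits of $z_\beta$ and $z_m$ therefore pass through $(0.54,0.6)$, then through $(0.70,0.77)$, and then stay above $0.88$. None of the orbits of $z_1,z_\beta,z_2,z_m$ meets $\Sigma$ at a later step, so $A=1/2$ is regular.
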